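\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\hot}{\,\widehat{\otimes}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

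\begin{document}

\title[Non-existence of non-commutative $p$-adic $L$-functions]{Analytic $\mu$-invariants of Artin twists and non-existence of non-commutative $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $p$-ordinary newform of weight two. Our first result concerns twists of $f$ by Artin representations induced from an imaginary quadratic field. Under mild hypotheses, if the residual Selmer group over the cyclotomic $\Z_p$-extension is infinite, then the analytic $\mu$-invariant, when finite, can be lowered by passing to a congruent Artin representation. As an application, we disprove the conjecture that $f$ has a $p$-adic $L$-function in $K_1(\La(G)_{S^*})$, in the sense of Coates--Fukaya--Kato--Sujatha--Venjakob, over every admissible $p$-adic Lie extension of $\Q$. There are counterexamples for every $p\geq 5$, and for $p=5$ they include infinitely many elliptic curves over $\Q$. The proofs are unconditional.
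\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper $p\geq 5$ is a prime. We choose an isomorphism $\mathbb{C}\cong\mathbb{C}_p$ and write $v_p$ for the valuation with $v_p(p)=1$. Let $\Gamma=\Gal(\Q_\cyc/\Q)$ be the Galois group of the cyclotomic $\Z_p$-extension. Let $f$ be a newform of weight two and level $N_f$ prime to $p$ such that $a_p(f)$ is a $p$-adic unit.

We call a Galois extension $F_\infty/\Q$ \emph{admissible} if it contains $\Q_\cyc$, is ramified at finitely many primes, and $G=\Gal(F_\infty/\Q)$ is a $p$-adic Lie group without elements of order $p$. Put $H=\Gal(F_\infty/\Q_\cyc)$. Let $\mathcal{A}$ be the ring of integers of a finite extension of $\Q_p$ or of the completion of $\Q_p^{\mathrm{ur}}$, and put $\La_{\mathcal A}(G)=\mathcal{A}[[G]]$. The canonical Ore set $S$ of \cite{cfksv} consists of those $s$ for which $\La_{\mathcal A}(G)/\La_{\mathcal A}(G)s$ is finitely generated over $\La_{\mathcal A}(H)$, and $S^*=\bigcup_n p^nS$. An element of $K_1(\La_{\mathcal A}(G)_{S^*})$ has a value at each Artin representation of $G$. The analytic half of non-commutative Iwasawa theory is the following prediction.

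\begin{conj}[{\bf Existence of the $p$-adic $L$-function}]\label{conj:existence}
For every admissible extension $F_\infty/\Q$ there are a ring $\mathcal A$ and an element $\mathcal{L}\in K_1(\La_{\mathcal A}(G)_{S^*})$ such that, for all Artin representations $\eta$ of $G$,
\begin{equation}\label{eq:interpolation}
\mathcal{L}(\eta)=\frac{L_P(f,\eta,1)}{\Omega_+^{d^+(\eta)}\Omega_-^{d^-(\eta)}}\,
\epsilon_p(\eta)\,\frac{P_p(\eta^*,\alpha_f^{-1})}{P_p(\eta,\beta_f^{-1})}\,\alpha_f^{-n(\eta)} .
\end{equation}
\end{conj}

Here $\Omega_\pm$ are the periods of $f$, and $\alpha_f,\beta_f$ are the unit and the non-unit root of its Hecke polynomial at $p$. The Euler factors in a finite set $P$ of primes, depending on $F_\infty$, are omitted. The terms $\epsilon_p(\eta)$, $P_p(\eta,\cdot)$ and $n(\eta)$ are the epsilon factor, the Euler polynomial and the conductor exponent of $\eta$ at $p$, and $d^\pm(\eta)$ are the dimensions of the eigenspaces of complex conjugation. The conjecture was stated in \cite[Conjecture 5.7]{cfksv} for an elliptic curve and its division field. See \cite{dd} for false Tate curve extensions, and \cite{bv} for main conjectures of this shape for ordinary motives and general $G$.

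We test the conjecture on $\mu$-invariants. Let $K$ be an imaginary quadratic field, let $\psi$ be a character of $G_K$ of finite order, and suppose that $\rho_\psi=\Ind_K^\Q\psi$ is irreducible and unramified at $p$. Let $\chi$ run through the characters of $\Gamma$ of finite order and write $c(\chi)$ for the conductor. We put
\begin{equation}\label{eq:mu}
\mu(f,\rho_\psi)=\lim_{c(\chi)\to\infty}
v_p\left(\frac{c(\chi)\,L(f,\rho_\psi\otimes\chi,1)}{\pi^2\langle f,f\rangle}\right)\ \in\ \Q\cup\{\infty\}.
\end{equation}
Up to a constant depending only on $f$, this is the $\mu$-invariant of Hida's $p$-adic Rankin--Selberg $L$-function (Lemma \ref{lem:hida}). Two Artin representations are called \emph{congruent} if their reductions have the same semisimplification. Conjecture \ref{conj:existence} forces congruent representations to have the same finite $\mu$-invariant. Our first result goes in the opposite direction.

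\begin{theorem}[{\bf Lowering of the $\mu$-invariant}]\label{thm:mu}
Assume the conditions $\mathrm{(K)}$, $\mathrm{(Irr)}$ and $\mathrm{(Pos)}$ of Definition \ref{def:conditions} for $(f,K,\psi)$, and assume that $\mu(f,\rho_\psi)$ is finite. Then there is a character $\varphi$ of $G_K$ of $p$-power order, unramified at $p$, such that
$$
\mu(f,\rho_{\psi\varphi})<\mu(f,\rho_\psi).
$$
\end{theorem}

The main condition is (Pos), which says that the residual Selmer group over $K_\cyc$ is infinite. It can be arranged whenever $f$ satisfies
\begin{enumerate}
\item[(RM)] the residual representation of $f$ is induced from a character of a real quadratic field.
\end{enumerate}
This leads to our second result.

\begin{theorem}[{\bf Non-existence of the $p$-adic $L$-function}]\label{thm:nonexistence}
Assume that $f$ satisfies $\mathrm{(RM)}$.
\begin{enumerate}
\item[\rm(1)] There are pairwise congruent irreducible Artin representations $\rho_0,\rho_1,\rho_2,\dots$, unramified at $p$ and induced from one imaginary quadratic field, such that
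$$
\infty>\mu(f,\rho_0)>\mu(f,\rho_1)>\mu(f,\rho_2)>\cdots .
$$
\item[\rm(2)] The field $F$ cut out by $\rho_0\oplus\rho_1$ is contained in a solvable admissible extension of $\Q$.
\item[\rm(3)] Let $F_\infty$ be any admissible extension containing $F$. Then no element of $K_1(\La_{\mathcal A}(G)_{S^*})$ satisfies \eqref{eq:interpolation}, whatever the choice of $\mathcal A$, of $P$ and of $\Omega_\pm\in\mathbb{C}^\times$.
\end{enumerate}
For every $p\geq5$ there is a form $f$ satisfying $\mathrm{(RM)}$. Hence Conjecture \ref{conj:existence} is false for every $p\geq5$.
\end{theorem}

\begin{example}\label{ex:curves}
Let $p=5$, and let $s$ be an integer with $|s|\geq7$ and $s\equiv1,2,4 \pmod 5$. Put
$$
j=\frac{(s+5)^3(s^2-5)^3(s^2+5s+10)^3}{(s^2+5s+5)^5},\qquad
E:\ y^2+xy=x^3-\frac{36x+1}{j-1728}.
$$
Then $E$ has good ordinary reduction at $5$, and $E[5]$ is induced from $\Q(\sqrt{s^2-20})$ (see Section \ref{s:examples}). So Theorem \ref{thm:nonexistence} applies to $E$. For $s=7$ we have $j=49632^3/89^5$, and the real quadratic field is $\Q(\sqrt{29})$.
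\end{example}

\begin{rem}[Historical comments]
On the algebraic side, Coates, Schneider and Sujatha \cite{css} showed that the $\mathfrak{M}_H(G)$-property rigidifies cyclotomic $\mu$-invariants in the tower. Burns and Venjakob \cite{bv} showed that the $\mu$-invariants of a class in $K_1(\La(G)_{S^*})$ depend only on residual representations. Numerical evidence for Conjecture \ref{conj:existence} is given in \cite{dd}. We are not aware of an earlier case in which the conjectured $p$-adic $L$-function was shown not to exist.

Our counterexamples concern all sufficiently large admissible extensions. We do not decide the special cases $F_\infty=\Q(E[p^\infty])$ and $F_\infty=\Q(\mu_{p^\infty},a^{1/p^\infty})$. Our results do not contradict the formulation of Venjakob \cite{ve}, which assumes $\mu=0$, or that of Fukaya and Kato \cite{fk}, which uses a different localized $K_1$-group.
\end{rem}

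\begin{rem}[Technical comments]
No main conjecture is assumed. The Euler system bounds of \cite{klz} are not available either, because the residual representation of $f\otimes\rho_\psi$ is reducible in our examples. We use only the explicit reciprocity law of Kings, Loeffler and Zerbes \cite{klz}, specialized in weight one following Bertolini, Darmon and Rotger \cite{bdr}. It shows that the $p$-adic $L$-function over a cyclic extension of degree $p^n$ annihilates a certain cokernel, up to a constant independent of the extension. We choose the extension by the Chebotarev theorem so that a tame height pairing, of the kind introduced by Mazur and Tate \cite{mt} (see also \cite[Chapter 11]{ne}), is non-degenerate. For large $n$ the unknown constant then does no harm.

The condition (Pos) is obtained from an Euler characteristic count on a residual subrepresentation. This is the classical source of positive algebraic $\mu$-invariants; compare \cite[\S5]{gr} and \cite{dr}.
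\end{rem}

\noindent{\bf Outline of the paper:}
Section \ref{s:setting} introduces the residual Selmer group and our conditions. Section \ref{s:control} describes the Selmer groups of all twists by a cyclic $p$-extension in terms of one matrix. The cyclic extension is chosen in Section \ref{s:twist}, and the annihilator is constructed in Section \ref{s:BF}. Theorem \ref{thm:mu} is proved in Section \ref{s:proofmu}. Section \ref{s:examples} gives examples satisfying our conditions, and Theorem \ref{thm:nonexistence} is proved in Section \ref{s:proofnon}.

\medskip
\noindent{\bf Notation:}
Frobenius elements are arithmetic, and the reciprocity map sends primes to them. A bar denotes reduction modulo the maximal ideal of the coefficient ring. Galois cohomology is continuous cohomology. We extend $v_p$ to $\Z_p[[\Gamma]]\otimes\overline{\Q}_p$ as the Gauss valuation. By the Weierstrass preparation theorem, every $h$ in this ring satisfies
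\begin{equation}\label{eq:gauss}
v_p(h)=\lim_{c(\chi)\to\infty}v_p(\chi(h)).
\end{equation}

\section{Setting}\label{s:setting}

Let $K$ be an imaginary quadratic field in which $p$ is inert, and let $\psi$ be a character of $G_K$ of finite order. Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. Put $\La=\OO[[\Gamma]]\cong\OO[[t]]$, with Galois action given by the inverse of the tautological character. Let $R$ be the completion of $\La_{(\varpi)}$. It is a complete discrete valuation ring with uniformizer $\varpi$ and residue field $k=\F((t))$.

Let $T\cong\OO^2$ be a stable lattice in the representation of $G_\Q$ on which $\Fr_\ell$ has trace $a_\ell(f)$. As a $G_{\Q_p}$-module it sits in an exact sequence
$$
0\lra T^+\lra T\lra T^-\lra 0,
$$
where $T^-\cong\OO$ is unramified and inertia acts on $T^+$ by the cyclotomic character. We define the $G_K$-modules
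$$
\T=T\otimes\psi\otimes\La,\qquad V=\T\otimes_\La k,\qquad V'=\mathrm{Hom}_k(V,k(1)).
$$
The first two inherit the filtration at $p$. We let $V'^+$ be the annihilator of $V^+$ and put $V'^-=V'/V'^+$.

Let $\Sigma$ be a finite set of places of $K$ containing $p$, $\infty$ and the places where $T$ or $\psi$ is ramified. We take it so large that the $\Sigma$-class group of $K$ is trivial. Let $G_\Sigma=\Gal(K_\Sigma/K)$ be the Galois group of the maximal extension unramified outside $\Sigma$. For $W=V$ or $V'$ we put
\begin{align*}
\Sel(W)&=\Ker\left[H^1(G_\Sigma,W)\lra H^1(K_p,W^-)\right],\\
\Sel_0(W)&=\Ker\left[H^1(G_\Sigma,W)\lra H^1(K_p,W)\right].
\end{align*}

\begin{defn}\label{def:conditions}
We name the following conditions on $(f,K,\psi)$.
\begin{enumerate}
\item[(K)] The prime $p$ is inert in $K$, the character $\psi$ is unramified at $p$, and $\bar\psi$ differs from its conjugate under $\Gal(K/\Q)$.
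\item[(Irr)] The restriction of $\bar T$ to $G_K$ is absolutely irreducible.
\item[(Pos)] We have $\Sel(V)\neq0$.
\end{enumerate}
\end{defn}

These conditions are unchanged if we enlarge $\OO$, or if we multiply $\psi$ by a character of $p$-power order unramified at $p$. We assume (K) and (Irr) until the end of Section \ref{s:proofmu}.

The duality theorems and Euler characteristic formulas of Tate and Poitou hold for representations over $k$. One applies them to a stable $\F[[t]]$-lattice and inverts $t$; see \cite[Chapters 4 and 5]{ne}.

\begin{lemma}\label{lem:basic}
Put $d=\dim_kH^2(G_\Sigma,V)$ and $r=\dim_k\Sel(V)$.
\begin{enumerate}
\item[\rm(1)] Let $w$ be a finite place and $W$ a $G_{K_w}$-subquotient of a Tate twist of $V$ or $V'$. Then $H^0(K_w,W)=H^2(K_w,W)=0$. The space $H^1(K_w,W)$ is zero for $w\neq p$, and has dimension $2\dim W$ for $w=p$.
\item[\rm(2)] We have $H^0(G_\Sigma,V)=0$ and $\dim H^1(G_\Sigma,V)=d+2$. Moreover $\dim\Sel_0(V')=d$ and $\dim\Sel(V')=r$.
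\item[\rm(3)] The groups $H^i(G_\Sigma,V)$ do not change when $\Sigma$ is enlarged.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $G_{K_w}$ in $\Gamma$ is infinite. Hence some element of $G_{K_w}$ acts on $W$ and on $W^*(1)$ by scalars different from $1$. Now (1) follows from local duality and the local Euler characteristic formula.

The global Euler characteristic formula gives $\dim H^1(G_\Sigma,V)=d+2$. By (1) and global duality, $H^2(G_\Sigma,V)$ is dual to $\Sel_0(V')$. The local conditions $H^1(K_p,V^+)$ and $H^1(K_p,V'^+)$ are exact annihilators of each other. So the Greenberg--Wiles formula gives
$$
\dim\Sel(V)-\dim\Sel(V')=\dim H^1(K_p,V^+)-\dim V=0 .
$$
This proves (2). Adding a place $w$ to $\Sigma$ changes the cohomology by that of the residue field of $w$ with coefficients in $V(-1)$. This vanishes because $H^0(K_w,V(-1))=0$, which proves (3).
\end{proof}

\section{Control theorem for cyclic twists}\label{s:control}

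For $n\geq1$ put
$$
\omega_n=(1+X)^{p^n}-1,\qquad \OO_n=\OO[X]/(\omega_n),\qquad R_n=R[X]/(\omega_n).
$$
The ring $R_n$ is local with residue field $k$. Let $\kappa:G_K\to\Z/p^n\Z$ be a continuous homomorphism which vanishes on $G_{K_p}$. Let $\Sigma'\supset\Sigma$ be a finite set containing the places where $\kappa$ is ramified. We put $\T_\kappa=\T\otimes_\OO\OO_n$, where $g$ acts on $\OO_n$ by $(1+X)^{\kappa(g)}$.

We use two kinds of specialization. For $\zeta\in\mu_{p^n}$, the substitution $X=\zeta-1$ replaces $\psi$ by $\psi\varphi_\zeta$, where $\varphi_\zeta(g)=\zeta^{\kappa(g)}$. Reducing modulo $(\varpi,X^2)$ and inverting $t$ gives a first order deformation $V_\kappa=V\oplus XV$ of $V$. We put
$$
\Sel(V_\kappa)=\Ker\left[H^1(G_{\Sigma'},V_\kappa)\lra H^1(K_p,V_\kappa^-)\right].
$$

\begin{proposition}[{\bf Control Theorem}]\label{prop:control}
There are matrices $B\in M_{d,d+2}(R_n)$ and $D\in M_{2,d+2}(R_n)$, with $B\equiv0 \pmod{(\varpi,X)}$, such that the localization map
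\begin{equation}\label{eq:loc}
\RG(G_{\Sigma'},\T_\kappa)\otimes_\La R\lra\RG(K_p,\T_\kappa^-)\otimes_\La R
\end{equation}
is represented by the map
$$
\bigl[R_n^{d+2}\overset{B}{\lra}R_n^{d}\bigr]\overset{D}{\lra}\bigl[R_n^2\lra0\bigr]
$$
of complexes in degrees $1$ and $2$. This description commutes with both kinds of specialization. Up to quasi-isomorphism, \eqref{eq:loc} does not depend on $\Sigma'$.
\end{proposition}

\begin{proof}
Both complexes are perfect over $R_n$, and their formation commutes with derived base change \cite[Proposition 1.6.5]{fk}. A perfect complex over a local ring has a minimal free model. The ranks of its terms are the dimensions of the cohomology groups over the residue field, which are given by Lemma \ref{lem:basic}. A morphism between bounded complexes of free modules is represented by a map of complexes. The last assertion follows from Lemma \ref{lem:basic}(3) and Nakayama's lemma.
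\end{proof}

We lift $B$ and $D$ to matrices over $R[X]$ and form the square matrix
$$
A=\begin{pmatrix}B\\ D\end{pmatrix}=A_0+A_1X+\cdots,\qquad B=B_0+B_1X+\cdots .
$$
The cokernel of $A_0$ is the second cohomology group of the mapping fibre of \eqref{eq:loc} at $X=0$. Hence its length
$$
\delta(\psi)=\mathrm{length}_R\,\Coker(A_0)\in\Z_{\geq0}\cup\{\infty\}
$$
does not depend on $n$ or $\kappa$.

The module $H^1(G_\Sigma,\T)\otimes_\La R=\Ker(B_0)$ is a non-zero direct summand of $R^{d+2}$. So its image in $H^1(G_\Sigma,V)=k^{d+2}$ is non-zero. \emph{We fix a non-zero class $u$ in this image}, independently of $n$ and $\kappa$.

\begin{defn}\label{def:nondeg}
We call $\kappa$ \emph{non-degenerate} if the following two conditions hold.
\begin{enumerate}
\item[(N1)] No non-zero element of $\Sel(V)$ lifts to $\Sel(V_\kappa)$.
\item[(N2)] If $d>0$, the class $u$ does not lift to $H^1(G_{\Sigma'},V_\kappa)$.
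\end{enumerate}
\end{defn}

By Proposition \ref{prop:control} we have $\Sel(V)=\Ker(\bar A_0)$, and (N1) says that $\bar A_1$ induces an injection $\Ker(\bar A_0)\to\Coker(\bar A_0)$. Since $\bar B_0=0$, condition (N2) says that $\bar B_1u\neq0$ if $d>0$.

\section{Choice of the twisting character}\label{s:twist}

\begin{proposition}\label{prop:twist}
For every $n\geq1$ there is a non-degenerate homomorphism $\kappa:G_K\to\Z/p^n\Z$ which vanishes on $G_{K_w}$ for all $w\in\Sigma$.
\end{proposition}

We need some notation and two lemmas. Choose bases $x_1,\dots,x_r$ of $\Sel(V)$ and $y_1,\dots,y_r$ of $\Sel(V')$. If $d>0$, put $x_0=u$ and choose a non-zero $y_0\in\Sel_0(V')$. These choices are possible by Lemma \ref{lem:basic}(2). Let $I$ be the set of pairs $(i,j)$ with $1\leq i,j\leq r$, together with $(0,0)$ if $d>0$. For $z=(z_{ij})\in k^I$ put
$$
\Delta(z)=z_{00}\cdot\det(z_{ij})_{1\leq i,j\leq r},
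$$
where the first factor is omitted if $d=0$. This is a homogeneous polynomial. We represent the classes $x_i,y_j$ by cocycles on $G_\Sigma$, and we identify $k(1)$ with $k$ as a vector space by choosing a generator of $\mu_p$.

Let $K_1\subset K_\Sigma$ be the finite Galois extension of $K$ generated by the splitting fields of $\bar T$ and $\bar\psi$, by $\mu_{p^n}$, and by the $p^n$-th roots of all $\Sigma$-units. Put
$$
U=\Gal(K_\Sigma/K_1),\qquad U_0=\Gal(K_\Sigma/K_1K_\cyc).
$$
The group $U$ acts on $V$ by a scalar character with kernel $U_0$, and on $V'$ by the inverse character. Fix $\gamma\in U\setminus U_0$ which topologically generates a pro-$p$ group. Let $\tau\in k^\times$ be the scalar by which it acts on $V$; it has infinite order.

Let $(i,j)\in I$. The class $x_i\cup y_j\in H^2(G_\Sigma,k(1))=H^2(G_\Sigma,\mu_p)\otimes k$ is locally trivial everywhere. As the $\Sigma$-class group is trivial, this class is zero. Choose a continuous cochain $\varepsilon_{ij}$ on $G_\Sigma$ with $\partial\varepsilon_{ij}=x_i\cup y_j$. For $g\in U\setminus U_0$ we define
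$$
h_{ij}(g)=\varepsilon_{ij}(g)+\bigl\langle x_i(g),\,g(g-1)^{-1}y_j(g)\bigr\rangle .
$$
This gives a continuous function $h=(h_{ij}):U\setminus U_0\to k^I$.

\begin{lemma}\label{lem:reciprocity}
Let $Q$ be a finite set of primes outside $\Sigma$, with chosen Frobenius elements $\Fr_\lambda\in U\setminus U_0$. If $\Delta\bigl(\sum_{\lambda\in Q}h(\Fr_\lambda)\bigr)\neq0$, then there is a homomorphism $\kappa$ as in Proposition \ref{prop:twist}.
\end{lemma}

\begin{proof}
Each $\lambda\in Q$ splits completely in $K_1$. So its norm is $1$ modulo $p^n$, and every $\Sigma$-unit is a $p^n$-th power modulo $\lambda$. By class field theory there is a surjection $\kappa_\lambda:G_K\to\Z/p^n\Z$ which is totally ramified at $\lambda$, unramified elsewhere, and trivial at the places of $\Sigma$. After multiplying $\kappa_\lambda$ by a unit, local duality gives
\begin{equation}\label{eq:normalize}
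\inv_\lambda(\kappa_\lambda\cup z)=z(\Fr_\lambda)\quad\text{for all unramified }z\in H^1(K_\lambda,k(1)).
\end{equation}
Put $\kappa=\sum_\lambda\kappa_\lambda$ and $\Sigma'=\Sigma\cup Q$. The cup product of two unramified classes vanishes, so \eqref{eq:normalize} also holds with $\kappa$ in place of $\kappa_\lambda$.

Suppose that $x=\sum_{i=1}^ra_ix_i$ lifts to $\Sel(V_\kappa)$. We may represent the lift by a cocycle $x+Xx'$, and then $\partial x'=-\kappa\cup x$. Fix $1\leq j\leq r$, and put $y=y_j$ and $\varepsilon=\sum_ia_i\varepsilon_{ij}$. Then
$$
b=x'\cup y-\kappa\cup\varepsilon
$$
is a $2$-cocycle on $G_{\Sigma'}$ with values in $k(1)$. We compute its local invariants.

At a finite place $w\in\Sigma$ the cochain $\kappa$ vanishes. So $x'$ is a local cocycle and $b=x'\cup y$. If $w\neq p$, this class is zero by Lemma \ref{lem:basic}(1). If $w=p$, it is zero because $x'\in H^1(K_p,V^+)$ and $y\in H^1(K_p,V'^+)$.

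At $\lambda\in Q$ we have $y=\partial\beta$ with $\beta=(\Fr_\lambda-1)^{-1}y(\Fr_\lambda)$. Since
$$
\partial(x'\cup\beta)=-\kappa\cup x\cup\beta-x'\cup y,
$$
the cocycle $b$ is locally cohomologous to $-\kappa\cup(\varepsilon+x\cup\beta)$. The cochain $\varepsilon+x\cup\beta$ is an unramified cocycle, and its value at $\Fr_\lambda$ is $\sum_ia_ih_{ij}(\Fr_\lambda)$.

The sum of the local invariants of $b$ is zero. Therefore
$$
\sum_{i=1}^ra_i\sum_{\lambda\in Q}h_{ij}(\Fr_\lambda)=0\qquad(1\leq j\leq r),
$$
and the hypothesis gives $x=0$. This proves (N1).

Now let $d>0$ and suppose that $x_0$ lifts to $H^1(G_{\Sigma'},V_\kappa)$. We repeat the computation with the pair $(x_0,y_0)$. This time the term at $p$ vanishes because $y_0$ is locally trivial. We obtain $\sum_\lambda h_{00}(\Fr_\lambda)=0$, contrary to the hypothesis. This proves (N2).
\end{proof}

The function $h$ has a pole along $U_0$, and we now study its residue. For $g\in U_0$, the formula $b_g(x,y)=\langle x(g),y(g)\rangle$ defines a bilinear form on $H^1(G_\Sigma,V)\times H^1(G_\Sigma,V')$. Put $\mathbf{b}(g)=(b_g(x_i,y_j))\in k^I$.

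\begin{lemma}\label{lem:residue}
There are $g_1,\dots,g_s\in U_0$ such that $\Delta\bigl(\sum_\nu\mathbf b(g_\nu)\bigr)\neq0$.
\end{lemma}

\begin{proof}
We first show that for non-zero classes $x$ and $y$ there is $g\in U_0$ with $b_g(x,y)\neq0$. The group $G_\Sigma/U_0$ embeds in $\Gal(K_1/K)\times\Gamma$, so $\gamma$ is central in it. As $\gamma$ acts on $V$ and $V'$ by scalars different from $1$, this group has no cohomology with coefficients in $V$ or $V'$. Thus $x$ and $y$ restrict to non-zero $G_\Sigma$-equivariant homomorphisms on $U_0$.

Suppose that $b_g(x,y)=0$ for all $g\in U_0$. Polarizing, and then replacing $g$ by $\gamma g\gamma^{-1}$, we get
$$
\langle x(g),y(g')\rangle+\langle x(g'),y(g)\rangle=0,\qquad
\tau\langle x(g),y(g')\rangle+\tau^{-1}\langle x(g'),y(g)\rangle=0
$$
for all $g,g'\in U_0$. Since $\tau^2\neq1$, it follows that $\langle x(g),y(g')\rangle=0$. By (Irr) the set $x(U_0)$ spans $V$. Hence $y(U_0)=0$, a contradiction.

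Next, let $b$ be a form of maximal rank in the $k$-span of the restrictions of the $b_g$ to $\Sel(V)\times\Sel(V')$. Suppose that $b$ is degenerate. Choose non-zero $x,y$ in its left and right kernels, and $g$ with $b_g(x,y)\neq0$. Border a maximal invertible minor of $b$ by $x$ and $y$. The corresponding minor of $b+wb_g$ is a polynomial in $w$ with non-zero linear term, which contradicts maximality. So $b$ is non-degenerate.

If $d>0$, we also apply the first step to $(x_0,y_0)$. Altogether we find $g_1,\dots,g_s\in U_0$ such that $\Delta(\sum_\nu w_\nu\mathbf b(g_\nu))$ is a non-zero polynomial in $w_1,\dots,w_s$. For every integer $e$ we have
$$
\mathbf b(g\cdot\gamma^eg\gamma^{-e})=(1+\tau^e)(1+\tau^{-e})\,\mathbf b(g).
$$
These scalars form an infinite subset of $k$, so the polynomial is non-zero at some tuple of them. Replacing each $g_\nu$ accordingly proves the lemma.
\end{proof}

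\begin{proof}[Proof of Proposition \ref{prop:twist}]
Take $g_1,\dots,g_s$ as in Lemma \ref{lem:residue}, and put $g_{\nu,e}=g_\nu\gamma^{p^e}\in U\setminus U_0$. As $e\to\infty$ we have $g_{\nu,e}\to g_\nu$ and $\tau^{p^e}\to1$. The operator $g_{\nu,e}(g_{\nu,e}-1)^{-1}$ acts on $V'$ by the scalar $(1-\tau^{p^e})^{-1}$. Since the cochains $\varepsilon_{ij}$ are bounded,
$$
\lim_{e\to\infty}\,(1-\tau^{p^e})\,h(g_{\nu,e})=\mathbf b(g_\nu).
$$
As $\Delta$ is homogeneous, $\Delta(\sum_\nu h(g_{\nu,e}))\neq0$ for some $e$. This is an open condition on an $s$-tuple in the open subset $U\setminus U_0$ of $G_\Sigma$. By the Chebotarev density theorem it is satisfied by Frobenius elements of $s$ distinct primes. We conclude by Lemma \ref{lem:reciprocity}.
\end{proof}

\section{An annihilator from Beilinson--Flach classes}\label{s:BF}

Let $\mathfrak f$ be an ideal of $K$ which is prime to $p$ and divisible by the conductor of $\psi$. The theta series
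$$
\theta_{\psi,\mathfrak f}=\sum_{(\mathfrak a,\mathfrak f)=1}\psi(\mathfrak a)\,q^{N\mathfrak a}
$$
is a normalized cuspidal eigenform of weight one and level $|d_K|N\mathfrak f$, not necessarily new.

For $g=\theta_{\psi,\mathfrak f}$, let $L_p(f,g)\in\La\otimes\overline\Q_p$ be Hida's $p$-adic Rankin--Selberg $L$-function, on the branch through $s=1$. We need the following part of its interpolation formula (\cite{hi}, \cite[\S2.7]{klz}). There is a constant $C_0$, depending only on $f$, such that
\begin{equation}\label{eq:hida}
v_p\bigl(\chi(L_p(f,g))\bigr)=v_p\left(\frac{c(\chi)\,L(f,g,\chi^{-1},1)}{\pi^2\langle f,f\rangle}\right)+C_0\qquad(\chi\neq1).
\end{equation}
Here $L(f,g,\chi^{-1},s)$ is the twisted imprimitive Rankin--Selberg series, and the Petersson norm is taken at level $N_f$. The factor $c(\chi)$ accounts for the square of the Gauss sum of $\chi$.

\begin{lemma}\label{lem:hida}
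The limit \eqref{eq:mu} exists, and $v_p(L_p(f,\theta_{\psi,\mathfrak f}))=\mu(f,\rho_\psi)+C_0$. It is finite if $L(f,\rho_\psi\otimes\chi,1)\neq0$ for some $\chi\neq1$. It is unchanged if finitely many Euler factors are removed from the $L$-function.
\end{lemma}

\begin{proof}
The primitive and imprimitive $L$-functions differ by finitely many factors $(1-\beta\chi(\ell)\ell^{-s})^{\pm1}$. Here $\ell\neq p$, and $\beta$ is an algebraic integer with $|\beta|\leq\sqrt\ell$ which does not depend on $\chi$. Every Euler factor is a product of such terms. At $s=1$ these terms have neither a zero nor a pole. Since the image $[\ell]$ of $\ell$ in $\Gamma$ is non-trivial, we have $v_p(1-\beta\ell^{-1}[\ell])=0$. The lemma now follows from \eqref{eq:gauss} and \eqref{eq:hida}.
\end{proof}

We next state the results of \cite{klz} that we use. As there, a Hida family $\mathbf g$ means a whole local factor $\La_{\mathbf g}$ of the ordinary Hecke algebra of some tame level $N_g$, and not only one of its irreducible components.

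\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm:klz}
Let $\mathbf f$ and $\mathbf g$ be Hida families of tame levels $N_f$ and $N_g$ whose residual representations are irreducible and $p$-distinguished. Put $N=N_fN_g$, and let $c>1$ be prime to $6pN$. Let $\mathbf a$ be a new cuspidal branch of $\mathbf f$, with coefficient ring $\La_{\mathbf a}$ and congruence ideal $I_{\mathbf a}\subset\mathrm{Frac}\,\La_{\mathbf a}$. Put $\mathcal R=\La_{\mathbf f}\hot\La_{\mathbf g}\hot\Z_p[[\Gamma]]$.
\begin{enumerate}
\item[\rm(1)] {\rm(\cite[\S7.2]{klz}, due to Hida, Wiles and Ohta.)} The Galois representation $M(\mathbf g)^*$ is free of rank two over $\La_{\mathbf g}$. It has a $G_{\Q_p}$-stable submodule $\mathcal F^+M(\mathbf g)^*$ with quotient $\mathcal F^-M(\mathbf g)^*$, both free of rank one. The quotient is unramified, and Frobenius acts on it by $U_p$. The same holds for $\mathbf f$.
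\item[\rm(2)] {\rm(\cite[Theorem A, Proposition 8.1.7]{klz}.)} There is a class
$$
\mathbf z\in H^1\bigl(\Z[1/Np],\,M(\mathbf f)^*\hot M(\mathbf g)^*\hot\Z_p[[\Gamma]]\bigr)
$$
whose image in $H^1(\Q_p,\mathcal F^-M(\mathbf f)^*\hot M(\mathbf g)^*\hot\Z_p[[\Gamma]])$ comes from a class $\mathbf z^{-+}\in H^1(\Q_p,\mathbb M)$, where
$$
\mathbb M=\mathcal F^-M(\mathbf f)^*\hot\mathcal F^+M(\mathbf g)^*\hot\Z_p[[\Gamma]].
$$
\item[\rm(3)] {\rm(\cite[Theorems 8.2.8 and 10.2.2]{klz}.)} There is an $\mathcal R$-linear map
$$
\mathrm{Col}:H^1(\Q_p,\mathbb M)\lra\bigl(I_{\mathbf a}\hot\La_{\mathbf g}\hot\Z_p[[\Gamma]]\bigr)\otimes\Z[\mu_N]
$$
such that $\mathrm{Col}(\mathbf z^{-+})$ is a unit multiple of $(c^2-\epsilon\,[c]^2)\,L_p(\mathbf a,\mathbf g)$, for some unit $\epsilon$ of $\La_{\mathbf f}\hot\La_{\mathbf g}$. Here $L_p(\mathbf a,\mathbf g)$ is Hida's three-variable $p$-adic $L$-function, whose specializations are the functions $L_p(f,g)$ {\rm(\cite[\S7.7]{klz})}.
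\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:annihilator}
There is a constant $C$, depending only on $f$, with the following property. Let $\psi$ satisfy $\mathrm{(K)}$, and let $\kappa:G_K\to\Z/p^n\Z$ vanish on $G_{K_p}$. After an unramified extension of $\OO$, there is $L\in R_n$ such that:
\begin{enumerate}
\item[\rm(a)] $L$ annihilates the cokernel of $H^1(G_{\Sigma'},\T_\kappa)\otimes_\La R\to H^1(K_p,\T^-_\kappa)\otimes_\La R$;
\item[\rm(b)] $v_p(L(\zeta-1))=2\mu(f,\rho_{\psi\varphi_\zeta})+C$ for every $\zeta\in\mu_{p^n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbf f$ and $\mathbf a$ be the family and the branch through the ordinary stabilization of $f$. The family is residually irreducible by (Irr). It is $p$-distinguished because $\bar T^+$ is ramified and $\bar T^-$ is not. The Hecke algebra is \'etale over weight space at $f$. So there is $\xi\in\La_{\mathbf a}$ with $\xi I_{\mathbf a}\subset\La_{\mathbf a}$ whose value $\xi(f)$ is non-zero. We put $C=2C_0+2v_p(\xi(f))$.

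Choose $\mathfrak f$ prime to $p$ and divisible by the conductors of $\psi$ and $\kappa$. Put $N_g=|d_K|N\mathfrak f$ and $N=N_fN_g$. We may assume that $\OO$ contains $\mu_N$ and a square root $\alpha$ of $\psi(p\OO_K)$. By Proposition \ref{prop:control}, we may also assume that $\Sigma'$ contains the primes dividing $N$.

Consider the eigenforms $g_\zeta=\theta_{\psi\varphi_\zeta,\mathfrak f}$ of level $N_g$, for $\zeta\in\mu_{p^n}$. Their Fourier coefficients and diamond eigenvalues are the values at $X=\zeta-1$ of elements of $\OO_n$. Since $p$ is inert and $\kappa(G_{K_p})=0$, they all have the same Hecke polynomial at $p$, with roots $\alpha$ and $-\alpha$.

Fix a sign, and take the stabilizations with $U_p$-eigenvalue $\pm\alpha$. Each is an ordinary eigenform of weight one, so it defines a homomorphism from Hida's Hecke algebra of tame level $N_g$ to $\overline\Q_p$ \cite{wi}. The product of these homomorphisms takes values in the local subring $\OO_n\subset\prod_\zeta\overline\Q_p$. We obtain a Hida family $\mathbf g$ and a homomorphism $\La_{\mathbf g}\to\OO_n$.

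By (K), the family $\mathbf g$ is residually irreducible. It is $p$-distinguished because $\bar\alpha\neq-\bar\alpha$. Comparing traces and using \cite[Th\'eor\`eme 1]{ca}, we get
$$
M(\mathbf g)^*\otimes_{\La_{\mathbf g}}\OO_n\cong\Theta:=\Ind_K^\Q\bigl(\psi\cdot(1+X)^\kappa\bigr).
$$
As a $G_{\Q_p}$-module, $\Theta=\Theta_+\oplus\Theta_-$, where Frobenius acts on $\Theta_\pm$ by $\pm\alpha$. By Theorem \ref{thm:klz}(1), the submodule $\mathcal F^+M(\mathbf g)^*$ specializes to $\Theta_\mp$. Shapiro's lemma gives
$$
H^1(K_p,\T_\kappa^-)\otimes_\La R=\mathcal H_+\oplus\mathcal H_-,\qquad
\mathcal H_\pm=H^1(\Q_p,T^-\otimes\Theta_\pm\otimes\La)\otimes_\La R .
$$

Let $\mathrm{sp}:\mathcal R\to R_n$ be the specialization at $f$ and at $\La_{\mathbf g}\to\OO_n$. Let $\mathfrak P$ be the preimage of the maximal ideal of $R_n$. By the argument of Lemma \ref{lem:basic}(1), the cohomology of $G_{\Q_p}$ with coefficients in $\mathbb M\otimes_{\mathcal R}k$ is one-dimensional and lies in degree one. Hence the perfect complex $\RG(\Q_p,\mathbb M)_{\mathfrak P}$ is a free $\mathcal R_{\mathfrak P}$-module of rank one placed in degree one. A basis $\mathbf e$ of it specializes to a basis $e_\mp$ of $\mathcal H_\mp$.

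Write $\mathbf z^{-+}=\mathbf y\,\mathbf e$ with $\mathbf y\in\mathcal R_{\mathfrak P}$, and put $y_\pm=\mathrm{sp}(\mathbf y)$. By Theorem \ref{thm:klz}(2) and Shapiro's lemma, $\mathbf z$ specializes to a class in $H^1(G_{\Sigma'},\T_\kappa)$ whose image in $\mathcal H_+\oplus\mathcal H_-$ is $y_\pm e_\mp$.

The specialization of $\xi\cdot\mathrm{Col}$ is an $\mathcal R$-linear map from $H^1(\Q_p,\mathbb M)$ to $R_n$. It extends to the localization at $\mathfrak P$, so its value at $\mathbf z^{-+}$ lies in $y_\pm R_n$. The factor $c^2-\epsilon[c]^2$ has non-zero image in $k$, because $[c]\neq1$ in $\Gamma$. Hence it specializes to a unit of $R_n$. By Theorem \ref{thm:klz}(3), the specialization $L_\pm$ of $\xi L_p(\mathbf a,\mathbf g)$ lies in $y_\pm R_n$.

Thus $L=L_+L_-$ satisfies (a). We have $L_\pm(\zeta-1)=\xi(f)L_p(f,g_\zeta)$, so (b) follows from Lemma \ref{lem:hida}.
\end{proof}

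\section{Proof of the lowering of the $\mu$-invariant (Theorem \ref{thm:mu})}\label{s:proofmu}

In this section we also assume (Pos), so that $r\geq1$. Let $v$ be the multiple of $v_p$ with $v(\varpi)=1$. Let $j_0\geq1$ be such that $v(\zeta-1)<1$ for every root of unity $\zeta$ of order $p^j$ with $j\geq j_0$.

\begin{lemma}\label{lem:newton}
Let $L=\sum_il_iX^i\in R[X]$ with $m=v(l_0)<\infty$, and let $n\geq j_0+m$. There is $\zeta\in\mu_{p^n}$ such that $v(\zeta-1)<1$ and $v(L(\zeta-1))\leq m$. If $v(l_i)+i\leq m$ for some $i\geq1$, the last inequality can be made strict.
\end{lemma}

\begin{proof}
Consider $\phi(x)=\min_i(v(l_i)+ix)\leq m$ for $x>0$. The linear pieces of this concave function have distinct constant terms, which are integers between $0$ and $m$. So there are at most $m$ values of $x$ at which the minimum is attained twice.

The roots of unity of orders $p^{j_0},\dots,p^{j_0+m}$ give $m+1$ distinct values $x=v(\zeta-1)<1$. For one of them the minimum is attained only once, and then $v(L(\zeta-1))=\phi(x)\leq m$. Under the additional hypothesis we have $\phi(x)\leq v(l_i)+ix<m$.
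\end{proof}

\begin{lemma}\label{lem:matrix}
Let $\kappa:G_K\to\Z/p^n\Z$ be non-degenerate.
\begin{enumerate}
\item[\rm(1)] If $\zeta\in\mu_{p^n}$ and $v(\zeta-1)<1$, then $\delta(\psi\varphi_\zeta)$ is finite.
\item[\rm(2)] Assume that $\delta=\delta(\psi)$ is finite. Let $L=\sum_il_iX^i\in R[X]$ represent an element of $R_n$ satisfying Proposition \ref{prop:annihilator}$\mathrm{(a)}$. If $m=v(l_0)$ is finite and $n\geq m+\delta$, then $v(l_i)+i\leq m$ for some $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the cokernel of $A$ on $R[[X]]^{d+2}$. By (N1), the Smith normal form of $\bar A$ over $k[[X]]$ has $r$ diagonal entries equal to $X$ and all others equal to $1$. Thus $\bar A$ is injective, which implies that $Y$ has no $\varpi$-torsion. Moreover $Y/\varpi Y\cong k^r$ is killed by $X$. As $Y$ is $\varpi$-adically complete, we conclude that
\begin{equation}\label{eq:Y}
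Y\cong R^r\ \text{ as an $R$-module},\qquad XY\subset\varpi Y,\qquad\omega_nY\subset\varpi^{n+1}Y .
\end{equation}
The third assertion follows from the second by taking successive $p$-th powers of $1+X$.

(1) Extend scalars so that they contain $\zeta$. The cokernel of $A(\zeta-1)$ is then the cokernel of $X-(\zeta-1)$ on $Y$. By \eqref{eq:Y}, this endomorphism is $\zeta-1$ times an automorphism, so the cokernel has finite length. By Proposition \ref{prop:control}, that length is $\delta(\psi\varphi_\zeta)$.

(2) Let $e_1,e_2$ be the last two standard basis vectors of $R[[X]]^{d+2}$, and let $c_1,c_2$ be their images in $Y$. By hypothesis there are $z_1,z_2\in R_n^{d+2}$ with $Az_i=Le_i$ in $R_n^{d+2}$. Hence
\begin{equation}\label{eq:Lc}
Lc_i\in\omega_nY\subset\varpi^{n+1}Y\qquad(i=1,2).
\end{equation}
Suppose that $v(l_i)+i>m$ for all $i\geq1$. By \eqref{eq:Y}, $L$ then acts on $Y$ as $\varpi^m$ times an automorphism. So \eqref{eq:Lc} gives $c_1,c_2\in\varpi^{\delta+1}Y$.

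If $d=0$, this is impossible, since $c_1$ and $c_2$ generate the non-zero module $Y$. Let $d>0$. There are $w_1,w_2\in R[[X]]^{d+2}$ such that
$$
Aw_i\equiv e_i\pmod{\varpi^{\delta+1}}.
$$
In particular $\bar B\bar w_i=0$. Taking the coefficient of $X$ and using $\bar B_0=0$, we get $\bar B_1\bar w_i(0)=0$.

By its definition, $u$ has a lift $\tilde u\in\Ker(B_0)$. Write $A_0\tilde u=a_1e_1+a_2e_2$ with $a_1,a_2\in R$. Then
$$
A_0\bigl(\tilde u-a_1w_1(0)-a_2w_2(0)\bigr)\equiv0\pmod{\varpi^{\delta+1}}.
$$
We multiply by the adjugate of $A_0$ and use $v(\det A_0)=\delta$. This gives $u=\bar a_1\bar w_1(0)+\bar a_2\bar w_2(0)$. Hence $\bar B_1u=0$, which contradicts (N2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Put $m=v(p)\,(2\mu(f,\rho_\psi)+C)$. Every element $L$ given by Proposition \ref{prop:annihilator} satisfies $v(L(0))=m$. Thus $m$ is a non-negative integer which is fixed before $n$ and $\kappa$ are chosen. An unramified extension of $\OO$ changes none of $m$, $j_0$ and $\delta(\psi)$, and it preserves non-degeneracy.

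Suppose first that $\delta(\psi)$ is finite. Take $n=j_0+m+\delta(\psi)$. Choose $\kappa$ by Proposition \ref{prop:twist} and $L$ by Proposition \ref{prop:annihilator}. By Lemma \ref{lem:matrix}(2) and Lemma \ref{lem:newton}, there is $\zeta\in\mu_{p^n}$ with $v(L(\zeta-1))<m$. By Proposition \ref{prop:annihilator}(b), this means that $\mu(f,\rho_{\psi\varphi_\zeta})<\mu(f,\rho_\psi)$.

In general, take $n=j_0+m$ and choose $\kappa$ and $L$ in the same way. Lemma \ref{lem:newton} gives $\zeta$ with $v(\zeta-1)<1$ and $v(L(\zeta-1))\leq m$. Put $\psi'=\psi\varphi_\zeta$. Then $\mu(f,\rho_{\psi'})\leq\mu(f,\rho_\psi)$, and $\delta(\psi')$ is finite by Lemma \ref{lem:matrix}(1). The character $\psi'$ again satisfies (K), (Irr) and (Pos). We enlarge $\OO$ and $\Sigma$ and apply the first case to $\psi'$.
\end{proof}

\section{Examples satisfying the conditions}\label{s:examples}

We first show that (RM) leads to the hypotheses of Theorem \ref{thm:mu}.

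\begin{proposition}\label{prop:RM}
Assume that $f$ satisfies $\mathrm{(RM)}$. Then there are $K$ and $\psi$ satisfying $\mathrm{(K)}$, $\mathrm{(Irr)}$ and $\mathrm{(Pos)}$ such that the image of $\rho_\psi$ is dihedral of order $8$ and $\mu(f,\rho_\psi)$ is finite.
\end{proposition}

\begin{proof}
Write $\bar T=\Ind_M^\Q\vartheta$ with $M$ real quadratic. A prime on a character of $G_M$ will denote its conjugate under $\Gal(M/\Q)$. Complex conjugation $\iota$ lies in $G_M$, and $\vartheta'(\iota)=-\vartheta(\iota)$ because $\bar T$ is odd.

Twisting by the quadratic character of $M$ preserves $\bar T$, so it permutes the two characters $\bar T^\pm$ of $G_{\Q_p}$. It cannot interchange them, since their ratio has order $p-1>2$ on inertia. Hence $p$ splits in $M$, say $p=\mathfrak p\mathfrak p'$. We may name the characters so that $\bar T^+$ is the line $\vartheta$ in $\bar T|_{G_M}=\vartheta\oplus\vartheta'$.

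Consider quadratic characters $\sigma$ of $G_M$ with the following local behaviour: $\sigma$ is unramified above $p$, $\sigma(\mathfrak p)=1$, $\sigma(\mathfrak p')=-1$, and $\sigma$ is non-trivial at exactly one real place. They exist by weak approximation. Put $\rho=\Ind_M^\Q\sigma$.

Fix a character $\chi$ of $\Gamma$ of large finite order. The base change of $f\otimes\chi$ to $M$ is cuspidal. It is not self-contragredient, because the square of its central character is non-trivial. By Friedberg and Hoffstein \cite[Theorem A]{fh}, such a representation has a quadratic twist with non-zero central value and with prescribed local behaviour at finitely many places. So we can choose $\sigma$ such that
\begin{equation}\label{eq:nonvanishing}
L(f,\rho\otimes\chi,1)\neq0 .
\end{equation}

Let $M(\sqrt\beta)$ be the field cut out by $\sigma$, and put $K=\Q(\sqrt{N_{M/\Q}\beta})$. The quadratic character $\eta_K$ of $K$ restricts to $\sigma\sigma'$ on $G_M$. By the local conditions on $\sigma$, the field $K$ is imaginary and $p$ is inert in it. The representation $\rho$ is irreducible and unramified at $p$, and its image is dihedral of order $8$. Since $\rho\otimes\eta_K\cong\Ind_M^\Q\sigma'\cong\rho$, we have $\rho=\rho_\psi$ for a character $\psi$ of $G_K$ of $2$-power order. This gives (K). By \eqref{eq:nonvanishing} and Lemma \ref{lem:hida}, $\mu(f,\rho_\psi)$ is finite.

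The characters $\vartheta$ and $\vartheta'$ differ on an inertia group at $p$, and this group lies in $G_{MK}$. As $K\neq M$, condition (Irr) follows.

It remains to prove (Pos). Let $\mathcal G$ be the Galois group of the maximal extension of $\Q$ unramified outside a large finite set. By Shapiro's lemma,
$$
\Sel(V)=\Ker\left[H^1(\mathcal G,\bar T\otimes\bar\rho\otimes k)\lra H^1(\Q_p,\bar T^-\otimes\bar\rho\otimes k)\right].
$$
We have $\bar T\otimes\bar\rho=\Ind_M^\Q(\vartheta\sigma)\oplus\Ind_M^\Q(\vartheta\sigma')$. Since $\vartheta'(\iota)=-\vartheta(\iota)$ and $\sigma'(\iota)=-\sigma(\iota)$, the element $\iota$ acts on the two summands by opposite scalars. After interchanging $\sigma$ and $\sigma'$ if necessary, it acts by $-1$ on
$$
W=\Ind_M^\Q(\vartheta\sigma)\otimes k .
$$
The global Euler characteristic formula gives $\dim H^1(\mathcal G,W)\geq2$.

On $G_M$, the representation $W$ is the sum of the lines $\vartheta\otimes\sigma\otimes k$ and $\vartheta'\otimes\sigma'\otimes k$. The first lies in $\bar T^+\otimes\bar\rho\otimes k$. Hence the image $W^-$ of $W$ in $\bar T^-\otimes\bar\rho\otimes k$ is a line, and $\dim H^1(\Q_p,W^-)=1$ by the argument of Lemma \ref{lem:basic}(1). The map $H^1(\mathcal G,W)\to H^1(\Q_p,W^-)$ therefore has non-zero kernel, and this kernel lies in $\Sel(V)$.
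\end{proof}

{\it Example $1$: newforms for every $p\geq5$.}
Let $M$ be a real quadratic field in which $p=\mathfrak p\mathfrak p'$ splits. By the Grunwald--Wang theorem there is a character $\vartheta:G_M\to\overline\F_p^\times$ which equals the mod $p$ cyclotomic character $\omega$ on inertia at $\mathfrak p$, is unramified at $\mathfrak p'$, and is non-trivial at exactly one real place. Then $\Ind_M^\Q\vartheta$ is odd and irreducible, and its restriction to inertia at $p$ is $\omega\oplus1$. So its Serre weight is two. By \cite{kw}, it comes from a newform $f$ of weight two and level prime to $p$. Since it is reducible at $p$, the form $f$ is ordinary \cite[Theorem 2.6]{ed}. Thus $f$ satisfies (RM).

\medskip

{\it Example $2$: the curves of Example \ref{ex:curves}.}
The function $j$ is the usual parametrization of the modular curve for the normalizer of a split Cartan subgroup modulo $5$ (see \cite{zy}). We check directly what we need.

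We have $j\equiv s^5\equiv s\pmod 5$, so $j\not\equiv0,1728\pmod5$. The equation of $E$ is $5$-integral, with invariant $j$ and unit discriminant $j^2/(j-1728)^3$. The only supersingular invariant in characteristic $5$ is $0$. Hence $E$ has good ordinary reduction at $5$.

For $|s|\geq7$ the integer $s^2-20$ is positive and is not a square. Let $h$ be a root of $h^2-sh+5$, so that $M=\Q(h)$ is real quadratic. Put $b=s^2+5s+5$ and $z=h^3/b$. We have
$$
h^3=(s^2-5)h-5s,\qquad h^6=(s^3-15s)h^3-125 .
$$
These identities show that $\Q(z)=M$ and that
$$
z^2+10z+5=\frac{h\,(s+5)(s^2-5)(s^2+5s+10)}{b^2},\qquad
\frac{(z^2+10z+5)^3}{z}=j .
$$
The last expression is Klein's formula for the map $X_0(5)\to X(1)$. Since $j\neq0,1728$, the fibre over $j$ is Galois-equivariantly identified with the set of subgroups of order $5$ of $E$. So $E$ has two distinct subgroups of order $5$ which are defined over $M$ and interchanged by $\Gal(M/\Q)$. Thus $E[5]$ is induced from $M$, and the newform of $E$ satisfies (RM).

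\section{Proof of the non-existence theorem (Theorem \ref{thm:nonexistence})}\label{s:proofnon}

Let $F_\infty/\Q$ be admissible. Let $\eta$ be an Artin representation of $G$ over a finite extension $\mathcal A'$ of $\mathcal A$, and write $[g]$ for the image of $g\in G$ in $\Gamma$. By \cite[\S3]{cfksv}, the map $g\mapsto\eta(g)[g]$, followed by the determinant, induces a homomorphism
$$
\Phi_\eta:K_1(\La_{\mathcal A}(G)_{S^*})\lra\mathrm{Frac}(\mathcal A'[[\Gamma]])^\times .
$$
By the definition of evaluation, $\mathcal L(\eta\otimes\chi)=\chi(\Phi_\eta(\mathcal L))$ for all but finitely many $\chi$. Hence
\begin{equation}\label{eq:limitK1}
\lim_{c(\chi)\to\infty}v_p\bigl(\mathcal L(\eta\otimes\chi)\bigr)=v_p(\Phi_\eta(\mathcal L)).
\end{equation}
For $\mathcal A=\Z_p$ the next lemma is contained in \cite[\S\S2--3]{bv}. We include a proof which covers our coefficient rings.

\begin{lemma}\label{lem:K1}
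If $\eta$ and $\eta'$ are congruent, then $v_p(\Phi_\eta(\mathcal L))=v_p(\Phi_{\eta'}(\mathcal L))$ for every $\mathcal L\in K_1(\La_{\mathcal A}(G)_{S^*})$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of $\mathcal A$. Put $\mathcal B=\La_{\mathcal A}(G)_S$ and $\overline\La=\La_{\mathcal A}(G)/(\varpi)$. Since $G$ has no element of order $p$, both rings are Noetherian of finite global dimension. Consider the localization sequence
$$
K_1(\mathcal B)\lra K_1(\mathcal B[1/p])\lra K_0(\mathcal C),
$$
where $\mathcal C$ is the category of finitely generated $\mathcal B$-modules killed by a power of $\varpi$.

By d\'evissage and projective resolutions over $\overline\La$, the group $K_0(\mathcal C)$ is generated by the localizations of the modules $\overline\La e$, where $e$ runs through the idempotents of $\La_{\mathcal A}(G)$. Therefore $K_1(\mathcal B[1/p])$ is generated by the image of $K_1(\mathcal B)$ and the elements $\varpi e+1-e$.

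The image of an element of $S$ under $g\mapsto\eta(g)[g]$ has determinant of Gauss valuation zero \cite[proof of Lemma 3.3]{cfksv}. So $v_p\circ\Phi_\eta$ vanishes on $K_1(\mathcal B)$. Finally, $\Phi_\eta(\varpi e+1-e)=\varpi^{\dim e\bar\eta}$, and $\dim e\bar\eta$ depends only on the semisimplification of $\bar\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexistence}]
(1) Take $K$ and $\psi_0=\psi$ from Proposition \ref{prop:RM}. Repeated application of Theorem \ref{thm:mu} gives characters $\psi_1,\psi_2,\dots$ such that each $\psi_i/\psi_0$ has $p$-power order and is unramified at $p$, and such that the numbers $\mu(f,\rho_{\psi_i})$ strictly decrease. Put $\rho_i=\rho_{\psi_i}$.

(2) Let $F_0$ be the field of degree $8$ cut out by $\rho_0$. The extension $F/F_0$ is abelian of exponent $p^n$ for some $n$. By Kummer theory there is a finite $G_\Q$-stable set $\mathcal S\subset F_0(\mu_{p^n})^\times$ with $F\subset F_0(\mu_{p^n},\mathcal S^{1/p^n})$. The field
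$$
F_0(\mu_{p^\infty},\mathcal S^{1/p^\infty})
$$
is Galois over $\Q$, is ramified at finitely many primes, and contains $F\Q_\cyc$. Its Galois group is an extension of a closed subgroup of $\Gal(F_0/\Q)\times\Z_p^\times$ by a closed subgroup of $\Z_p^{\mathcal S}$. So it is a solvable $p$-adic Lie group without elements of order $p$.

(3) Suppose that $\mathcal L$ satisfies \eqref{eq:interpolation}. Take $\eta=\rho_i\otimes\chi$, where $i\in\{0,1\}$ and $\chi\neq1$. Then $d^\pm(\eta)=1$. Since $\rho_i$ is unramified at $p$, both polynomials $P_p$ are equal to $1$ and $v_p(\epsilon_p(\eta))=v_p(c(\chi))$. Also $\alpha_f$ is a unit. By \eqref{eq:limitK1} and Lemma \ref{lem:hida},
$$
v_p(\Phi_{\rho_i}(\mathcal L))=\mu(f,\rho_i)+v_p\left(\frac{\pi^2\langle f,f\rangle}{\Omega_+\Omega_-}\right)\qquad(i=0,1).
$$
The left hand sides agree by Lemma \ref{lem:K1}, while the right hand sides differ by (1). This contradiction proves (3).

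The last assertion of the theorem follows from Example $1$ of Section \ref{s:examples}.
\end{proof}

\begin{rem}
The proof uses only the valuations of the two sides of \eqref{eq:interpolation}. So the conjecture remains false if \eqref{eq:interpolation} is required only up to $p$-adic units. It also remains false under the convention which evaluates $\mathcal L$ at $\eta^*$ instead of $\eta$, since $\rho_0^*$ and $\rho_1^*$ are congruent.
\end{rem}

\end{document}
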